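\documentclass{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend]{algorithmic}
\usepackage{algorithm}
\usepackage{times}

\newtheorem{fact}{Fact}[section]
\newtheorem{lemma}[fact]{Lemma}
\newtheorem{theorem}[fact]{Theorem}
\newtheorem{corollary}[fact]{Corollary}

\DeclareMathOperator{\expv}{Exp}
\DeclareMathOperator{\score}{score}
\newcommand{\kl}[2]{D(#1\,\|\,#2)}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Short Proofs for the Trace Complexity of Network Inference}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In network inference, the edges of a hidden graph must be recovered from traces, that is, from the times at which independent epidemics reach its nodes. Abrahao, Chierichetti, Kleinberg and Panconesi proved two main theorems about graphs with $n$ nodes and maximum degree $\Delta$. Perfect reconstruction needs $\Omega(n\Delta/\log^2\Delta)$ traces in the worst case, and when every epidemic reaches every node, a maximum likelihood algorithm achieves it with $O(\Delta^9\log^2\Delta\log n)$ traces. We give short elementary proofs of both theorems by following a trace one infection at a time. The proofs improve the bounds to $\Omega(n\Delta/\log\Delta)$, for the same pair of graphs, and $O(\Delta^4\log n)$, for the same algorithm. Two brief supplements give $\Omega(n\Delta\log n/\log\Delta)$ and $O(\Delta^3\log n)$.
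\end{abstract}

\section{Introduction}

When a rumor or a disease moves through a population, it is often possible to record when each individual was reached, and much harder to learn who passed it to whom. The record left by one epidemic is called a \emph{trace}, and the task of recovering the network of contacts from traces is called \emph{network inference}. Abrahao, Chierichetti, Kleinberg and Panconesi~\cite{ACKP} asked how many traces this task takes, and named that number its \emph{trace complexity}.

Their paper designates two results as main ones: a lower bound for general graphs, and a reconstruction theorem for graphs of bounded degree. Here we prove each in about a page, without using any of their lemmas.

{\bf Overview of results.} Let $n$ be the number of nodes and $\Delta$ the maximum degree. The lower bound \cite[Corollary~4.5]{ACKP} says that, with $o(n^2/\log^2 n)$ traces, no algorithm can tell a clique from a clique minus one edge with probability above $\frac12+o(1)$. Padding with isolated nodes gives $\Omega(n\Delta/\log^2\Delta)$ in general. Theorem~\ref{thm:lb} proves both statements with $\log$ in place of $\log^2$.

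The reconstruction theorem \cite[Theorem~5.6]{ACKP} says that, for each constant $c>0$, Algorithm~\ref{alg} below recovers the graph with probability at least $1-n^{-c}$ from $O(\Delta^9\log^2\Delta\log n)$ complete traces. Theorem~\ref{thm:ub} proves that $72\Delta^3(\Delta+c+1)\ln n$ traces are enough, whatever their sources.

{\bf One infection at a time.} The original proof of the lower bound computes the distribution of the positions of the two special nodes in a trace. It then handles the order of the nodes and the waiting times separately, each by moment estimates and the Berry--Esseen theorem. We keep each infected node together with its waiting time. The information carried by one such pair takes one line to compute, and it only remains to add these contributions.

The original proof of the reconstruction theorem runs an auxiliary epidemic with one node deleted, derives a conditional density from it, and bounds a total variation distance. It then applies Pinsker's inequality and two concentration bounds. We study the square root of the likelihood ratio instead. Conditioning on the next infection gives a linear recurrence for its expectation, which we bound by induction, and Markov's inequality finishes the proof.

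Section~\ref{sec:rel} discusses earlier work, and Section~\ref{sec:model} describes the model. Section~\ref{sec:head} proves the lower bound and Section~\ref{sec:tail} the reconstruction theorem; they can be read independently. Section~\ref{sec:conc} lists open questions. Appendix~\ref{app}, which neither proof needs, saves one more factor of $\Delta$ in the upper bound.

\section{Related Work}\label{sec:rel}

The cascade model is due to Gomez-Rodriguez, Leskovec and Krause~\cite{GLK}. The closest work to ours is~\cite{ACKP}, from which we take the hard pair of graphs and both algorithms. We also keep one idea from its Lemma~5.4: wait for the first infected node on which a candidate neighborhood and the true one disagree, and observe that the relevant nodes are then infected at total rate at most $2\Delta^2$. We are not aware of a later proof of either theorem.

Other bounds on trace complexity use different models or extra hypotheses. Netrapalli and Sanghavi~\cite{NS} and Pouget-Abadie and Horel~\cite{PH} treat discrete-time cascades, under correlation decay and restricted eigenvalue assumptions respectively. In continuous time, Daneshmand et al.~\cite{DGSS} obtain $O(\Delta^3\log n)$ with an efficient algorithm, assuming eigenvalue and incoherence conditions on the Hessian of the log-likelihood. Fano's inequality is applied to cascades in~\cite{NS} and by Park and Honorio~\cite{ParkH}, who prove an $\Omega(\Delta\log n)$ bound for sparse two-layer directed networks. More recent papers recover high-degree nodes~\cite{MS} or a planted dense subgraph~\cite{DMT} from very few traces.

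Our tools are classical. The step-by-step description of the epidemic is standard in first-passage percolation; see Janson~\cite{Janson} for the clique. Combining the chain rule with Pinsker's or Fano's inequality is a textbook route to lower bounds~\cite{CT,Tsybakov}. Bounding the error of a likelihood comparison by a fractional moment of the likelihood ratio goes back to Chernoff~\cite{Chernoff}; see also \cite[Section~4.2]{Birge}. The term $\frac12(\sqrt a-\sqrt b)^2$ in our recurrence is familiar from the Hellinger process of a point process~\cite{KLS}, although we use no results from that theory.

\section{Cascade Model}\label{sec:model}

Let $G$ be an undirected graph on a set $V$ of $n$ nodes, and let $N(v)$ be the set of neighbors of $v$. An epidemic begins at time $0$ at a node called the \emph{source}. When a node is infected, each of its edges independently starts an $\expv(\lambda)$ timer with probability $p$. When a timer rings, the other endpoint becomes infected, unless it already is. The trace lists the infected nodes $v$ with their infection times $t(v)$. Given their sources, different traces are independent.

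Both theorems of~\cite{ACKP} concern $p=1$, and we assume this throughout. Traces are then \emph{complete}, meaning that they contain every node, exactly when $G$ is connected. Multiplying all times by $\lambda$, we also assume $\lambda=1$.

We view a trace as a source followed by a sequence of \emph{steps}. A step is a pair $(v,w)$, where $v$ is the next node infected and $w$ is the time since the previous infection. When the set of infected nodes is $I$, write
\[
r_v=|N(v)\cap I|\quad\text{for } v\notin I,\qquad\qquad C=\sum_{v\notin I}r_v .
\]
The trace ends when $C=0$. The following fact is all we need about the model.

\begin{fact}\label{fact:step}
Given the trace so far, if $C>0$ then the next step $(v,w)$ has density $r_v\,e^{-Cw}$, for $v\notin I$ and $w>0$.
\end{fact}
\begin{proof}
By memorylessness, the remaining times on the $C$ edges leaving $I$ are independent $\expv(1)$ variables. Their minimum has density $Ce^{-Cw}$. The edge that attains it is uniform and independent of its value, and leads to $v$ with probability $r_v/C$.
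\end{proof}

\section{The Head of a Trace}\label{sec:head}

In this section the sources are independent and uniform in $V$. We show that, in the worst case, little is lost by reading only the first two nodes of each trace.

\subsection{The First-Edge Algorithm}

For comparison we recall \cite[Theorem~4.1]{ACKP} and its proof. The First-Edge algorithm joins the first two nodes of every trace, so it never reports a false edge. A trace begins with a given edge with probability at least $1/(n\Delta)$. After $\ell$ traces, some edge is therefore missing with probability at most $n^2e^{-\ell/(n\Delta)}$, and $O(n\Delta\log n)$ traces suffice.

\subsection{Lower Bounds}

Write $\kl{P}{Q}=\E_P[\ln(dP/dQ)]$ for the Kullback--Leibler divergence, and $H_k=1+\frac12+\dots+\frac1k$. We use two standard facts~\cite{CT,Tsybakov}.
\begin{itemize}
\item \emph{Chain rule.} If $P$ and $Q$ are laws of a finite sequence, then $\kl PQ$ is the sum, over its entries, of the expected divergence between the two conditional laws of that entry given the earlier ones. Expectations are taken under $P$. In particular, $\ell$ independent samples have divergence $\ell\,\kl PQ$.
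\item \emph{Pinsker's inequality.} We have $\|P-Q\|_{\mathsf{TV}}\le\sqrt{\kl PQ/2}$. Hence, if a fair coin decides whether a sample is drawn from $P$ or from $Q$, any guess of the coin based on the sample is right with probability at most $\frac12+\sqrt{\kl PQ/8}$.
\end{itemize}

\begin{lemma}\label{lem:kl}
Let $G_0$ be a graph on $n$ nodes in which nodes $1$ and $2$ lie in a connected component that is a clique on $m\ge3$ nodes. Let $G_1$ be $G_0$ without the edge $\{1,2\}$, and let $P_0,P_1$ be the laws of one trace in these graphs. Then
\[
\kl{P_1}{P_0}\le\frac{8H_{m-1}}{nm}.
\]
\end{lemma}
\begin{proof}
The source has the same law in both graphs. So does every step, unless the infected set contains exactly one of the nodes $1,2$. Call such a set \emph{split}.

Consider a step from a split set of size $k$, where $1\le k\le m-1$, and let $x$ be the uninfected node of $\{1,2\}$. In $G_0$ every uninfected node $v$ of the clique has $r_v=k$. The only change in $G_1$ is that $r_x=k-1$, so in $G_1$ we have $C=k(m-k)-1\ge k(m-k)/2$. By Fact~\ref{fact:step}, the logarithm of the ratio of the two densities is $w+\ln(1-1/k)$ if $v=x$, and $w$ otherwise. In $G_1$, the mean of $w$ is $1/C$ and the probability that $v=x$ is $(k-1)/C$. The divergence of the step is therefore
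\[
\frac{1+(k-1)\ln(1-1/k)}{C}\le\frac{1}{kC}\le\frac{2}{k^2(m-k)},
\]
where we used $\ln(1-1/k)\le-1/k$, and $0\ln0=0$ when $k=1$.

Next we bound the probability, in $G_1$, that the first $k$ nodes form a split set. They must include $1$ or $2$. That event is equally likely in both graphs, because the two processes have the same law up to and including the first infection in $\{1,2\}$. In $G_0$, by symmetry, its probability is at most $2\cdot\frac mn\cdot\frac km=\frac{2k}n$. The chain rule gives
\[
\kl{P_1}{P_0}\le\sum_{k=1}^{m-1}\frac{2k}{n}\cdot\frac{2}{k^2(m-k)}
=\frac4{nm}\sum_{k=1}^{m-1}\left(\frac1k+\frac1{m-k}\right)=\frac{8H_{m-1}}{nm}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:lb}
Let $2\le\Delta\le n-1$. Let $G_0$ consist of a clique on $\{1,\dots,\Delta+1\}$ and $n-\Delta-1$ isolated nodes, and let $G_1$ be $G_0$ without the edge $\{1,2\}$. If the hidden graph is uniform in $\{G_0,G_1\}$, then any algorithm given $\ell$ traces identifies it with probability at most
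\[
\frac12+\sqrt{\frac{\ell H_\Delta}{n(\Delta+1)}}.
\]
This is $\frac12+o(1)$ when $\ell=o(n\Delta/\log\Delta)$. In particular, $o(n^2/\log n)$ traces cannot distinguish the clique on $n$ nodes from the clique minus an edge.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:kl} with $m=\Delta+1$, the divergence for $\ell$ traces is at most $8\ell H_\Delta/(n(\Delta+1))$. Apply Pinsker's inequality.
\end{proof}

This completes the proof of the lower bound of~\cite{ACKP}. The same lemma gives more if the position of the missing edge is also hidden. We use \emph{Fano's inequality}~\cite{CT,Tsybakov} in the following form. Suppose that $M\ge2$ laws $Q_1,\dots,Q_M$ satisfy $\kl{Q_j}{Q}\le d$ for a common law $Q$. If $j$ is uniform and a sample is drawn from $Q_j$, then any guess of $j$ is right with probability at most $(d+\ln2)/\ln M$.

\begin{corollary}\label{cor:fano}
Let $2\le\Delta\le n-1$. If an algorithm reconstructs every $n$-node graph of maximum degree at most $\Delta$ from $\ell$ traces with probability at least $\frac12$, then
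\[
\ell\ge\frac{n(\Delta+1)\ln(n/8)}{16H_\Delta}.
\]
Thus the trace complexity of First-Edge is optimal up to a factor $O(\log\Delta)$.
\end{corollary}
\begin{proof}
Let $G_0$ consist of $\lfloor n/(\Delta+1)\rfloor$ disjoint cliques on $\Delta+1$ nodes, with the remaining nodes isolated. It has $M\ge n\Delta/4\ge n/2$ edges. Obtain the hidden graph by deleting a uniformly random edge, and let $Q$ be the law of $\ell$ traces in $G_0$. By Lemma~\ref{lem:kl}, Fano's inequality applies with $d=8\ell H_\Delta/(n(\Delta+1))$. Hence $d\ge\frac12\ln M-\ln2\ge\frac12\ln(n/8)$.
\end{proof}

\section{The Tail of a Trace}\label{sec:tail}

When $\Delta$ is small, the graphs of Section~\ref{sec:head} are disconnected and most traces miss the edge in question. We now assume that $G$ is connected and has maximum degree at most $\Delta$, so that every trace is complete.

\subsection{Reconstructing Bounded-Degree Graphs}

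Algorithm~\ref{alg} is Algorithm~2 of~\cite{ACKP}. For each node $u$ it selects the candidate neighborhood that best explains the infection times of $u$. It trusts this selection only for nodes that often precede $u$.

\begin{algorithm}[ht]
\begin{algorithmic}[1]
\REQUIRE The parameters $\lambda$ and $\Delta$, and $\ell$ complete traces with infection times $t_1(\cdot),\dots,t_\ell(\cdot)$.
\FORALL{nodes $u$}
\FORALL{$S\subseteq V\setminus\{u\}$ with $|S|\le\Delta$, and all $i\le\ell$}
\STATE Put $S_i^u=\{v\in S: t_i(v)<t_i(u)\}$.
\STATE Put $\score_i(S,u)=0$ if $u$ is the source of trace $i$. Otherwise, with $\ln 0=-\infty$, put
\[
\score_i(S,u)=\ln|S_i^u|-\lambda\sum_{v\in S_i^u}\bigl(t_i(u)-t_i(v)\bigr).
\]
\ENDFOR
\STATE Choose as $R(u)$ any such set $S$ that maximizes $\sum_i\score_i(S,u)$.
\ENDFOR
\STATE Output every edge $\{u,v\}$ for which $v\in R(u)$ and $v$ precedes $u$ in at least $\ell/3$ traces.
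\end{algorithmic}
\caption{The bounded-degree algorithm of Abrahao et al.}\label{alg}
\end{algorithm}

\subsection{Analysis of the Algorithm}

The true neighborhood of $u$ and a candidate $S$ each predict the rate at which $u$ is infected. We show that the candidate pays a fixed penalty, in expectation, as soon as the two predictions differ.

Fix a node $u$, put $N=N(u)$, and fix $S\subseteq V\setminus\{u\}$ with $|S|\le\Delta$. Let $S\oplus N$ denote the symmetric difference. For one trace, define
\[
Z=\exp\left(\frac{\score(S,u)-\score(N,u)}2\right),\qquad
Y=\begin{cases}1&\text{if some node of $S\oplus N$ precedes $u$,}\\0&\text{otherwise.}\end{cases}
\]
The score of $N$ is finite, since $u$ either is the source or has an earlier neighbor. So $Z$ is well defined.

{\bf A recurrence.} For a nonempty infected set $I\subseteq V\setminus\{u\}$, write
\[
a=|N\cap I|=r_u,\qquad b=|S\cap I|,\qquad \rho=\sum_v r_v .
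\]
From here on, sums over $v$ range over the uninfected nodes other than $u$. Thus $C=a+\rho$, which is positive because $G$ is connected.

A step from $I$ that lasts time $w$ subtracts $bw$ from the score of $S$ and $aw$ from the score of $N$. If it infects $u$, it also adds $\ln b$ and $\ln a$ to them, and later steps have no effect. So $Z$ is a product of one factor $e^{(a-b)w/2}$ for each step up to and including the infection of $u$, with the last factor multiplied by $\sqrt{b/a}$.

Let $1-g(I)$ be the expected product of these factors when the process is started from $I$. We condition on the first step. By Fact~\ref{fact:step} and the identity $\int_0^\infty e^{(a-b)w/2}e^{-(a+\rho)w}\,dw=\bigl(\frac{a+b}2+\rho\bigr)^{-1}$,
\[
1-g(I)=\frac{\sqrt{ab}+\sum_v r_v\bigl(1-g(I\cup\{v\})\bigr)}{\frac{a+b}2+\rho}.
\]
The term $\sqrt{ab}=a\sqrt{b/a}$ comes from the step that infects $u$; when $a=0$, that step is impossible and the term is $0$. Rearranging,
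\begin{equation}\label{eq:rec}
\left(\frac{a+b}2+\rho\right)g(I)=\frac{(\sqrt a-\sqrt b)^2}{2}+\sum_v r_v\,g(I\cup\{v\}).
\end{equation}

\begin{lemma}\label{lem:gap}
Let $\eta=1/(24\Delta^3)$. Then $g(I)\ge0$ for every $I$, and $g(I)\ge\eta$ whenever $a\ne b$.
\end{lemma}
\begin{proof}
Use downward induction on $|I|$, beginning with $I=V\setminus\{u\}$, where the sum in~\eqref{eq:rec} is empty. The first claim is immediate from~\eqref{eq:rec}. Suppose $a\ne b$. Since $a$ and $b$ are integers between $0$ and $\Delta$,
\begin{equation}\label{eq:sqrt}
\frac{(\sqrt a-\sqrt b)^2}2=\frac{(a-b)^2}{2(\sqrt a+\sqrt b)^2}\ge\frac1{8\Delta}.
\end{equation}
Adding a node $v\notin S\oplus N$ leaves $a-b$ unchanged, so $g(I\cup\{v\})\ge\eta$ for these nodes. Their rates $r_v$ sum to at least $\rho-2\Delta^2$, because $S\oplus N$ has at most $2\Delta$ nodes and each rate is at most $\Delta$. The right side of~\eqref{eq:rec} is therefore at least
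\[
\frac1{8\Delta}+\eta(\rho-2\Delta^2)=\eta(\Delta^2+\rho)\ge\eta\left(\frac{a+b}2+\rho\right).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:moment}
For every source, $\E[Ze^{\eta Y}]\le1$.
\end{corollary}
\begin{proof}
Reveal the trace up to the first moment, possibly time $0$, at which a node of $(S\oplus N)\cup\{u\}$ is infected. Every step so far began with $a=b$, so its factor is $1$. If the node is $u$, then $Z=1$ and $Y=0$. Otherwise $Y=1$ and the current infected set $I$ has $|a-b|=1$. The conditional expectation of $Ze^{\eta Y}$ is then $(1-g(I))e^\eta\le(1-\eta)e^\eta\le1$.
\end{proof}

\begin{theorem}\label{thm:ub}
Let $G$ be a connected graph with $n$ nodes and maximum degree at most $\Delta$. Given $\ell$ traces with arbitrary sources, Algorithm~\ref{alg} fails to output $G$ with probability at most
\[
n^{\Delta+1}\exp\left(-\frac{\ell}{72\Delta^3}\right).
\]
For any $c>0$, this is at most $n^{-c}$ once $\ell\ge72\Delta^3(\Delta+c+1)\ln n$.
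\end{theorem}
\begin{proof}
Condition on the sources. For a pair $(u,S)$ as above, let $Z_i,Y_i$ be the values of $Z,Y$ in trace $i$. Call the pair \emph{bad} if $\prod_iZ_i\ge1$ and $\sum_iY_i\ge\ell/3$. By independence, Corollary~\ref{cor:moment} and Markov's inequality,
\[
\Pr[(u,S)\text{ is bad}]\le\Pr\Bigl[\,\prod_iZ_ie^{\eta Y_i}\ge e^{\eta\ell/3}\Bigr]\le e^{-\eta\ell/3}.
\]
There are at most $n^{\Delta+1}$ pairs, since $S$ can be listed as a $\Delta$-tuple of nodes padded with copies of $u$. It remains to show that an error produces a bad pair.

If the algorithm outputs a false edge, we can name its ends so that $v\in R(u)\setminus N(u)$ and $v$ precedes $u$ in at least $\ell/3$ traces. If it omits a true edge, name the ends so that $v$ precedes $u$ in at least $\ell/2$ traces; the omission then means that $v\in N(u)\setminus R(u)$. In both cases $v\in R(u)\oplus N(u)$, so the pair $(u,R(u))$ has $\sum_iY_i\ge\ell/3$. It also has $\prod_iZ_i\ge1$, because $R(u)$ maximizes the total score and $N(u)$ is a candidate. So this pair is bad.
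\end{proof}

\section{Conclusion}\label{sec:conc}

Both main theorems of~\cite{ACKP} follow from the law of a single step of the epidemic. The stronger bounds obtained in this way narrow two questions raised there, without closing them. For general graphs, the trace complexity lies between $\Omega(n\Delta\log n/\log\Delta)$ and $O(n\Delta\log n)$. Can an algorithm that reads whole traces save the factor $\log\Delta$? For connected graphs, Appendix~\ref{app} gives $O(\Delta^3\log n)$, while the proof of Corollary~\ref{cor:fano} gives $\Omega(\Delta^2)$ when $n=\Delta+1$. One factor of $\Delta$ in the upper bound comes from the union bound over candidate neighborhoods. Do $O(\Delta^2\log n)$ complete traces always suffice?

\appendix
\section{A Sharper Bound for Section~\ref{sec:tail}}\label{app}

The proof of Lemma~\ref{lem:gap} gives up when another node of $S\oplus N$ is infected. But if such infections come quickly, then $a-b$ soon becomes odd again. Tracking its parity saves a factor of $\Delta$.

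\begin{lemma}\label{lem:sharp}
If $a-b$ is odd, then $g(I)\ge\eta'$, where $\eta'=1/(16\Delta^2)$.
\end{lemma}
\begin{proof}
Let $q=q(I)$ be the sum of $r_v$ over $v\in(S\oplus N)\setminus I$. We use downward induction on $|I|$, proving at the same time that $g(I)\ge\eta' q/(q+\Delta)$ when $a-b$ is even. Adding a node outside $S\oplus N$ preserves $a-b$ and cannot decrease $q$. Adding a node of $S\oplus N$ changes the parity of $a-b$ and decreases $q$ by at most $\Delta$.

If $a-b$ is even, the right side of~\eqref{eq:rec} is therefore at least
\[
\eta'q+(\rho-q)\frac{\eta'q}{q+\Delta}=(\Delta+\rho)\frac{\eta'q}{q+\Delta}.
\]

Now let $a-b$ be odd. If $q>0$, adding a node of $S\oplus N$ gives a new value $q'\ge q-\Delta$, so that $q'/(q'+\Delta)\ge1-\Delta/q$. These nodes thus contribute at least $\eta'(q-\Delta)$ to the sum in~\eqref{eq:rec}, and this also holds when $q=0$. By~\eqref{eq:sqrt}, the right side of~\eqref{eq:rec} is at least
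\[
\frac1{8\Delta}+\eta'(q-\Delta)+\eta'(\rho-q)=(\Delta+\rho)\eta'.
\]
In both cases the claim follows from $\frac{a+b}2\le\Delta$.
\end{proof}

Corollary~\ref{cor:moment} uses the bound on $g(I)$ only when $|a-b|=1$, so it holds with $\eta'$ in place of $\eta$. The proof of Theorem~\ref{thm:ub} then shows that Algorithm~\ref{alg} fails with probability at most $n^{-c}$ once $\ell\ge48\Delta^2(\Delta+c+1)\ln n$.

\end{document}
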